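\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\ve}{\varepsilon}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\area}{area}

\title{Simple quasi-states and Zapolsky's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zapolsky showed that if a closed manifold carries a simple quasi-state, then the joint image of any two continuous functions contains a triangle whose size is the defect of additivity of the quasi-state on these functions. We give a short proof which uses only the axioms of a simple quasi-state and works on every compact Hausdorff space. Zapolsky's inequality for the Poisson bracket on surfaces follows.
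\end{abstract}

\section{Introduction and results}

Throughout, \(X\) is a compact Hausdorff space and \(C(X)\) is the algebra of continuous functions \(X \to \R\). Each \(H \in C(X)\) determines a subalgebra
\[C(H) = \{\varphi \circ H \,|\, \varphi \in C(\im H)\}.\]
Following Aarnes \cite{Aa1}, we call \(\zeta \colon C(X) \to \R\) a \textsl{quasi-state} if

(i) it is nonnegative on nonnegative functions;

(ii) its restriction to each \(C(H)\) is linear;

(iii) \(\zeta(1) = 1\).\\
If these restrictions are also multiplicative, \(\zeta\) is called \textsl{simple}. A quasi-state need not be additive, and we put
\[\Pi(F,G) = |\zeta(F+G) - \zeta(F) - \zeta(G)|.\]

The purpose of this note is to give a simpler proof of the following theorem. For closed manifolds it is the main result of Zapolsky's paper \cite[theorem 1.1]{Za}.

\begin{thm}\label{triangle}
Let \(\zeta\) be a simple quasi-state on a compact Hausdorff space \(X\), and let \(F,G \in C(X)\). Then the image of \(\Phi = (F,G) \colon X \to \R^2\) contains the closed, possibly degenerate, triangle \(\Delta\) with vertices
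\[\big(\zeta(F),\zeta(G)\big),\quad \big(\zeta(F),\zeta(F+G)-\zeta(F)\big),\quad \big(\zeta(F+G)-\zeta(G),\zeta(G)\big).\]
\end{thm}

The triangle has a right angle at the first vertex, and both of its legs have length \(\Pi(F,G)\). As observed in \cite[theorem 1.4]{Za}, computing its area leads to a bound on the Poisson bracket:

\begin{thm}\label{bracket}
Let \(M\) be a closed surface with an area form \(\omega\), and let \(\zeta\) be a simple quasi-state on \(M\). Then all \(F,G \in C^\infty(M)\) satisfy
\[\Pi(F,G)^2 \leq \int_M |\{F,G\}|\,\omega \leq \area(M)\,\max_M |\{F,G\}|.\]
\end{thm}

\begin{rem}
Inequalities of this kind were first obtained by Entov, Polterovich and Zapolsky \cite{EPZ}, for quasi-states coming from Floer theory. Amir \cite{Am} showed that the constant in the first inequality above is sharp.
\end{rem}

The only earlier proof of theorem \ref{triangle} that we know of is the one in \cite{Za}. It rests on Aarnes' representation of quasi-states by quasi-measures, on his description of the simple ones, and on the continuity of \(\zeta\) in the uniform norm. A first intermediate value argument selects a function \(F+tG\). This function is approximated by a generic Morse function, a component of a level set with full quasi-measure is singled out, and a second intermediate value argument on that component gives a point whose image is close to the desired one.

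The proof below needs none of these ingredients, and it quotes no result about quasi-states. If a point of \(\Delta\) is missed by \(\Phi\), we write down two functions \(f,g\) with
\[|f| + |g| = 1 \qquad \text{and} \qquad \zeta(|f|) = \zeta(|g|) = 0,\]
which the axioms forbid. The same formula serves for interior points, for boundary points, and for a degenerate triangle.

Two ideas in the argument have precedents. Lemma \ref{vanish} is a functional version of the fact, which comes from Aarnes' work \cite{Aa1}, \cite{Aa2} and is used in \cite{Za}, that a set disjoint from the level set \(\{u = \zeta(u)\}\) has quasi-measure zero. The splitting of \(1\) into two families of functions, with pairwise products zero within each family, is the usual colouring device of dimension theory. The closest result in this spirit is the Wheeler--Shakhmatov theorem, by which quasi-states on spaces of covering dimension at most one are linear; see \cite{Wh}, \cite{GL}. Entov and Polterovich \cite[section 8]{EP} applied that theorem to the joint image of two Poisson commuting functions on a surface, and coloured partitions of unity have recently been combined with quasi-states by Dickstein \cite{Di}. We do not use these results.

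\section{Definitions and examples}

\subsection{The Poisson bracket}

On a surface with an area form \(\omega\), the Poisson bracket is determined by \(\{F,G\}\,\omega = dG \wedge dF\). We orient the surface by \(\omega\) and write \(\area(M) = \int_M \omega\).

\subsection{Quasi-states}

For \(H \in C(X)\) put \(H^+ = \max(H,0)\) and \(H^- = \max(-H,0)\). These two functions lie in \(C(H)\), as do the constants. Since \(H = H^+ - H^-\) and \(|H| = H^+ + H^-\), the axioms give
\begin{equation}\label{basic}
\zeta(aH+b) = a\zeta(H)+b, \quad\ \zeta(H^+) \geq \zeta(H), \quad\ \zeta(|H|) = \zeta(H^+) + \zeta(H^-)
\end{equation}
for every quasi-state \(\zeta\) and all \(a,b \in \R\).

\begin{exam}
Evaluation at a point is a simple quasi-state, for which \(\Delta\) is always a single point. A nonlinear example is the median quasi-state on the unit sphere in \(\R^3(x,y,z)\). Its value on a Morse function is the value of that function on the component of a level set whose complementary regions each have at most half of the total area. For \(F = x^2\) and \(G = y^2\) one gets \(\zeta(F) = \zeta(G) = 0\) and \(\zeta(F+G) = 1\), and the image of \(\Phi\) is exactly \(\Delta\); see \cite[remark 1.2]{Za}.
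\end{exam}

\section{Proofs}

\subsection{Proof of theorem \ref{triangle}}

Simplicity of \(\zeta\) enters only through the following observation.

\begin{lemma}\label{vanish}
Let \(u,h \in C(X)\) and \(\ve > \zeta(u)\). If \(h \geq 0\), and \(h = 0\) wherever \(u < \ve\), then \(\zeta(h) = 0\).
\end{lemma}

\begin{proof}
Put \(k = (\ve - u)^+\). By \eqref{basic}, \(\zeta(k) \geq \ve - \zeta(u) > 0\). As \(h,k \geq 0\) and \(hk = 0\), we have \(h = (h-k)^+\) and \(k = (h-k)^-\). So both lie in \(C(h-k)\), and \(\zeta(h)\zeta(k) = \zeta(hk) = 0\).
\end{proof}

Now fix \((c,d) \in \Delta\), and set
\[u = F - c, \qquad v = G - d, \qquad w = c + d - (F+G).\]
Then \(u+v+w = 0\), and we must show that \(u,v,w\) have a common zero. By \eqref{basic}, the numbers \(\zeta(u),\zeta(v),\zeta(w)\) are affine functions of \((c,d)\). At each vertex of \(\Delta\), two of them vanish and the third equals \(\zeta(F)+\zeta(G)-\zeta(F+G)\). Hence they are all \(\leq 0\) or all \(\geq 0\). Replacing \(u,v,w\) by their negatives if necessary, we may assume that
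\[\zeta(u),\ \zeta(v),\ \zeta(w) \leq 0.\]

Suppose there is no common zero. Then \(\max(u,v,w)\) is everywhere positive, so by compactness it is everywhere greater than some \(\ve > 0\). Let
\[U = (u-\ve)^+, \qquad V = (v-\ve)^+, \qquad W = (w-\ve)^+.\]
At each point one of \(U,V,W\) is positive, and one is zero because \(u+v+w=0\). Thus the three are never all equal, and we can define continuous functions
\[f = \frac{U-V}{|U-V|+|U-W|}\,, \qquad g = \frac{U-W}{|U-V|+|U-W|}\,.\]
The functions \(f^+\) and \(g^+\) vanish wherever \(u < \ve\), since \(U = 0\) there. Likewise \(f^-\) vanishes wherever \(v < \ve\), and \(g^-\) wherever \(w < \ve\). By lemma \ref{vanish}, \(\zeta\) is zero on all four, so \eqref{basic} gives \(\zeta(|f|) = \zeta(|g|) = 0\). But \(|g| = 1 - |f|\), and therefore \(\zeta(|g|) = 1 - \zeta(|f|) = 1\), a contradiction. \qed

\subsection{Proof of theorem \ref{bracket}}

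This deduction is Zapolsky's, and we include it for completeness. Let \(n(z)\) be the number of preimages of \(z \in \R^2\) under \(\Phi = (F,G)\). By Sard's theorem almost every \(z\) is a regular value. Since \(M\) is closed and \(\R^2\) is connected, the parity of \(n(z)\) is the same for all regular values \cite[\S 4]{Mi}. It is even, because \(n = 0\) off the compact set \(\im \Phi\). Theorem \ref{triangle} says that \(n \geq 1\) on \(\Delta\), so \(n \geq 2\) almost everywhere on \(\Delta\). The area formula \cite[theorem 3.2.3]{Fe} states that \(\int_{\R^2} n(z)\,dz = \int_M |dF \wedge dG|\). Hence
\[\Pi(F,G)^2 = 2\area(\Delta) \leq \int_{\R^2} n(z)\,dz = \int_M |\{F,G\}|\,\omega.\]
The second inequality of the theorem is immediate. \qed

\section{Discussion}

For a reader who knows quasi-measures, the obstruction found above has a simple picture. Let \(\tau\) be the quasi-measure of \(\zeta\). It is monotone, it is additive over finite partitions of \(X\) into open and closed sets \cite{Aa1}, and it gives mass \(1\) to \(X\) and to every set \(\{H = \zeta(H)\}\) \cite{Aa2}. Take \((c,d)\) in the interior of \(\Delta\), so that we may assume \(\zeta(u),\zeta(v),\zeta(w) < 0\). If \(u\) and \(v\) had no common zero, the four quadrants
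\[\{u>0,\,v>0\},\quad \{u<0,\,v<0\},\quad \{u \geq 0,\,v \leq 0\},\quad \{u \leq 0,\,v \geq 0\}\]
would partition \(X\). On each of them one of \(u,v,w\) is nonnegative, so each misses a set of mass \(1\) and has mass \(0\). This contradicts additivity. In section 3 the four functions \(f^\pm, g^\pm\) play the part of such a partition, and this is what makes the representation theorem unnecessary.

Two questions raised in \cite{Za} concern the scope of theorem \ref{triangle}. The first, in section 4 there, is about passing from manifolds to other spaces, by approximating continuous functions with functions whose level sets have countably many components. We have seen that the theorem needs no such condition on \(X\).

The second, in remark 1.3 there, is whether the theorem extends to pure quasi-states, the extreme points of the convex set of quasi-states. In fact its conclusion characterizes simple quasi-states. Suppose that it holds for a quasi-state \(\zeta\) and all \(F,G\). Taking \(G = F^2\), we find that the vertex \((\zeta(F),\zeta(F^2))\) lies on the parabola \(y = x^2\), so \(\zeta(F^2) = \zeta(F)^2\) for every \(F\). Since \(\zeta\) is linear on each \(C(H)\), polarization shows that it is multiplicative there. Thus a pure quasi-state satisfies the conclusion of the theorem exactly when it is simple.

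\end{document}
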